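# Equal-Width Twins as Exact Ground States of Elastic Compatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a strain model of martensite in which twin walls compete with bulk and surface compatibility interactions. For sharp walls, and for all parameter values, the ground state is either austenite or an array of straight twins of equal width. The comparison is with all periodic patterns of any period. The width, the orientation and the transformation threshold are obtained exactly. The twins are never at exactly 45°: they stay perpendicular to the habit plane up to a critical stiffness and then rotate continuously. The proof rests on a sharp anisotropic inequality for two-phase patterns in two and three dimensions.

## 1. Introduction

Martensite that meets its parent phase usually divides into parallel twins of equal width. Bishop *et al.* [1], following Shenoy *et al.* [2], traced this texture to two long-range interactions generated by elastic compatibility, one in the bulk and one at the habit plane. Their relaxational simulations gave evenly spaced, oriented twins only when both were present. Such simulations cannot decide whether the twins are ground states.

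The closest rigorous result for martensite is due to Giuliani and Müller [3]. They proved exact periodicity in the scalar Kohn–Müller model [4], a boundary value problem in which the twin direction is prescribed, for sufficiently small parameters. Exact stripes are also known for near-critical power-law interactions [5,6]. Recently Reggiani [7,8] proved that lamellae minimize the isotropic Ohta–Kawasaki and Yukawa energies at symmetric composition whenever the optimal width fits the domain. In these works the stripe normal is prescribed, lies along a symmetry axis, or is irrelevant by isotropy.

The compatibility model is different because its two interactions prefer different orientations, and no symmetry fixes the compromise. Bounding them below by isotropic interactions therefore gives an energy that is strictly too low. Here we solve this frustrated problem without a small parameter. The new step is to compare both the wall energy and the surface interaction with the spectral average of a *logarithm*. The anisotropy then becomes an additive function of direction, which can be combined with the bulk interaction one wavevector at a time.

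## 2. Twins from bulk and surface compatibility

Let $\epsilon(\mathbf r)$ be the deviatoric strain, equal to $\pm1$ in the two martensite variants and to $0$ in austenite. By a *pattern* we mean any function of locally bounded variation on $\mathbb R^d$, $d=2$ or $3$, with $|\epsilon|\le1$, that is periodic under some lattice. Brackets denote cell averages, $S(k)=|\epsilon_k|^2$ is the structure factor, and $p=\frac12\langle|\nabla\epsilon|\rangle$. For a two-valued pattern ($\epsilon=\pm1$), $p$ is the wall density. The energy density is

$$F=\sigma p-\Delta\langle\epsilon^2\rangle+\sum_kU(k)S(k),\qquad U(k)=B(\hat k)+\frac{\nu}{|\Pi k|}.\tag{1}$$

Here $\sigma,\nu>0$, $\Delta$ measures the undercooling, and $B\ge0$ is an even continuous function of the direction $\hat k$. The map $\Pi\neq0$ is an orthogonal projection, physically the one onto the habit plane. Modes with $\Pi k=0$ cost infinite energy.

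The local terms of (1) are the sharp-wall limit of a triple-well Ginzburg–Landau energy (Section 7). We omit external stress, compositional disorder and fourth-order gradients. The surface kernel is not displayed in [1]; we take the inverse-wavenumber form used in [9], where it is attributed to [2].

In two dimensions we put $|\Pi k|=|k_y|=|k|\cos\theta$ with $|\theta|\le\pi/2$, and

$$B=\beta\big(|\sin2(\theta_0-\theta)|\big),\qquad\beta(q)=\frac{Aq^2}{1+\rho-\rho q^2}.\tag{2}$$

The bulk kernel of [1] is the case $\theta_0=\pi/4$, $\rho=2A_1/A_2$, where $A_1$ and $A_2$ are the bulk and shear moduli. We allow any $A>0$, $\rho\ge0$ and $0\le\theta_0\le\pi/4$. Up to reflection, this covers every orientation of the habit line relative to the crystal.

A *twin array* with normal $n$ and width $h$ is a translate of $\operatorname{sgn}\sin(\pi n\cdot\mathbf r/h)$. It has $S=4/(\pi j)^2$ at $k=j\pi n/h$ for odd $j$. Hence

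$$F+\Delta=\frac\sigma h+\frac{I\nu h}{|\Pi n|}+B(n),\qquad I=\frac{7\zeta(3)}{\pi^3}.$$

Write $\ell(n)=-\log|\Pi n|$ and $f_0=2\sqrt{I\sigma\nu}$. The best width, and the corresponding value of $F+\Delta$, are

$$h(n)=\sqrt{\frac{\sigma|\Pi n|}{I\nu}},\qquad f(n)=f_0\,e^{\ell(n)/2}+B(n).\tag{3}$$

Let $f_*=\min f$. We call an array *optimal* if $f(n)=f_*$ and its width is $h(n)$.

**Theorem 1.** *For the kernel (2) and all parameter values, every pattern satisfies $F\ge\min(0,f_*-\Delta)$. For $\Delta<f_*$, equality holds only for austenite, $\epsilon=0$. For $\Delta>f_*$, it holds exactly for the optimal twin arrays.*

*If $\theta_0=\pi/4$, the optimal normals are $\theta=\pm\theta_*$. Put $A_c=f_0/[16(1+\rho)]$. Then $\theta_*=0$ for $A\le A_c$. For $A>A_c$, the number $q=\cos2\theta_*$ is the unique root in $(0,1)$ of*

$$\frac{q\,[(1+q)/2]^{5/4}}{(1+\rho-\rho q^2)^2}=\frac{A_c}{A}.\tag{4}$$

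*If $0<\theta_0<\pi/4$, there is a single optimal orientation, with $0<\theta_*<\theta_0$.*

The mechanism is expressed by an inequality that contains no material constants.

**Theorem 2.** *Let $d=2$ or $3$. Every two-valued pattern with $\sum_kS(k)/|\Pi k|<\infty$ satisfies*

$$p\,\sum_k\frac{S(k)}{|\Pi k|}\;\ge\;\frac{7\zeta(3)}{\pi^3}\,\exp\Big(\sum_kS(k)\log\frac{|k|}{|\Pi k|}\Big).\tag{5}$$

*Equality holds exactly for twin arrays, of any width and any normal with $\Pi n\ne0$.*

## 3. Splitting the kernels

We first separate $1/\xi$ and $\log\xi$ into a short-range part and a remainder that vanishes on twin harmonics. Write $\operatorname{sinc}x=(\sin x)/x$ and

$$K_\lambda(t)=\frac{t\cosh\lambda(1-t)}{1+\cosh\lambda},\qquad0<t\le1 .$$

Since $\int_0^1\cosh\lambda(1-t)\sin\xi t\,dt=\xi(\cosh\lambda-\cos\xi)/(\xi^2+\lambda^2)$, we have

$$\frac1{\xi^2+\lambda^2}=\frac{\tanh^2(\lambda/2)}{\lambda^2}-\int_0^1K_\lambda(t)(1-\operatorname{sinc}\xi t)\,dt+\frac{\cos^2(\xi/2)\operatorname{sech}^2(\lambda/2)}{\xi^2+\lambda^2}.\tag{6}$$

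This is the Yukawa comparison kernel of [7] in three-dimensional form. Superposing such minorants is a familiar device in Beurling–Selberg theory [10].

Set $\lambda_0=2/(\pi I)$, so that $2.3<\lambda_0<2.4$. Define the positive weights

$$u(t)=\int_0^\infty\lambda K_\lambda(t)\,d\lambda,\qquad v(t)=\lambda_0\int_0^\infty K_\lambda(t)\,d\lambda=\lambda_0\,\Gamma(1+t)\Gamma(2-t),$$

where the last form is Euler's beta integral in the variable $e^\lambda$. Put

$$P(\xi)=\int_0^1u(t)(1-\operatorname{sinc}\xi t)\,dt,\qquad Q(\xi)=\int_0^1v(t)(1-\operatorname{sinc}\xi t)\,dt .$$

**Lemma 1.**

1. $\int_0^1tu\,dt=\int_0^1tv\,dt=1$.
2. *The function $w=v-u$ is increasing on $(0,\frac23]$ and positive on $[\frac23,1]$.*
3. $P(\xi)+Q(\eta)-P(\eta)\ge0$ *whenever* $\xi\ge\frac23\eta\ge0$.

*Proof.* (1) Direct integration and the partial fractions of $\tanh$ give

$$\int_0^1tK_\lambda\,dt=-\frac1\lambda\frac d{d\lambda}\frac{2\tanh(\lambda/2)}{\lambda}=\sum_{j=1,3,\dots}\frac{16}{(\lambda^2+\pi^2j^2)^2}.$$

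Integrating against $\lambda\,d\lambda$ gives $\sum8/(\pi j)^2=1$. Integrating against $\lambda_0\,d\lambda$ gives $\lambda_0\sum4/(\pi^2j^3)=1$.

(2) Write $u=1/t+t\varphi(t)$, where

$$\varphi(t)=\int_0^\infty\lambda\,\frac{e^{-(2-t)\lambda}-(2+e^{-\lambda})e^{-(1+t)\lambda}}{(1+e^{-\lambda})^2}\,d\lambda .$$

Because $(2+x)/(1+x)^2\le2$ for $x\ge0$, we have

$$0<\varphi'\le\frac2{(2-t)^3}+\frac4{(1+t)^3},\qquad t\varphi\ge-\frac{2t}{(1+t)^2}\ge-\frac12 .$$

Also $\varphi\le\varphi(1)=2\log2-1<0.39$. Using $4t/(1+t)^3\le16/27$, we obtain

$$u'=-\frac1{t^2}+\varphi+t\varphi'\le1-\frac1{t^2}+\frac{2t}{(2-t)^3}.$$

The right side increases with $t$. It is below $-2.7$ at $t=\frac12$ and negative at $t=\frac23$.

The function $v$ is log-convex, hence convex, and is symmetric about $t=\frac12$. Therefore $v\ge v(\frac12)=\pi\lambda_0/4>1.8$ and $v'\ge v'(0)=-\lambda_0$ everywhere, while $v'\ge0$ for $t\ge\frac12$. It follows that $w'>0$ on $(0,\frac23]$. On $[\frac23,1]$ we have $u\le1/t+0.39t\le1.76<v$.

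(3) Let $m(t)=\int_t^1u(\tau)\,d\tau/\tau$. Then $P(\xi)=\int_0^1m(t)(1-\cos\xi t)\,dt$, and

$$(tm)'=m-u=-1-t\varphi+\int_t^1\varphi\le-1+\tfrac12+0.39<0 .$$

Thus $tm$ is nonnegative and decreasing, so $P'(\xi)=\int_0^1tm\sin\xi t\,dt\ge0$. It therefore suffices to take $\xi=\frac23\eta$. In that case

$$P(\xi)+Q(\eta)-P(\eta)=\int_0^1\Big[v(t)-u(t)+\tfrac32u(\tfrac32t)\mathbf 1_{t<2/3}\Big](1-\operatorname{sinc}\eta t)\,dt .$$

For $t\ge\frac23$ the bracket is positive by part (2). For $t<\frac23$ it equals

$$v+\tfrac94t\varphi(\tfrac32t)-t\varphi(t)\ge v+\tfrac54t\varphi(t)\ge v-\tfrac58>0.\qquad\square$$

Now move the first term on the right of (6) to the left, and integrate against $\lambda\,d\lambda$ and against $\lambda_0\,d\lambda$. For $\xi>0$ this gives

$$-\log\xi=a-P(\xi)+R(\xi),\tag{7}$$

$$\frac1{I\xi}=2-Q(\xi)+R(\xi)+T(\xi),\tag{8}$$

where $a$ is a constant and

$$R=\cos^2\frac\xi2\int_0^\infty\frac{\lambda\operatorname{sech}^2(\lambda/2)}{\xi^2+\lambda^2}\,d\lambda,\qquad T=\cos^2\frac\xi2\int_0^\infty\frac{(\lambda_0-\lambda)\operatorname{sech}^2(\lambda/2)}{\xi^2+\lambda^2}\,d\lambda .$$

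The constant 2 in (8) is found by averaging over a twin array of unit width. There $R=T=0$, the left side averages to 1, and $1-\operatorname{sinc}\xi t$ averages to $t$, so $Q$ averages to 1.

Clearly $R\ge0$, with zeros only at odd multiples of $\pi$. Replacing $\lambda$ by $\lambda_0$ in the denominator of $T$ lowers the integrand on both sides of $\lambda_0$. Hence

$$T(\xi)\ge\cos^2\frac\xi2\;\frac{2\lambda_0-4\log2}{\xi^2+\lambda_0^2}\ge0 .$$

## 4. Constraints on two-valued patterns

The short-range parts are controlled by geometry. The first bound below, with its rigidity statement, follows Reggiani's argument [7]. The second is the ingredient that permits anisotropy. It uses the triangle inequality for the correlations of a two-phase medium [11], and it does not involve the wall density.

**Lemma 2.** *For every two-valued pattern and all $h,h'>0$,*

$$\sum_kS(k)\,P(h|k|)\le hp,\tag{9}$$

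$$\sum_kS(k)\,(Q-P)(h'|\Pi k|)\le0 .\tag{10}$$

*If equality holds in (9), and $S$ is supported where $h|k|$ is an odd multiple of $\pi$, then the pattern is a twin array of width $h$.*

*Proof.* We regard a planar pattern as three-dimensional and independent of the third coordinate. Since $\epsilon=\pm1$,

$$\gamma(z):=\sum_kS(k)(1-\cos k\cdot z)=\langle|\epsilon(\mathbf r+z)-\epsilon(\mathbf r)|\rangle .$$

Therefore $\gamma(z)\le\langle|z\cdot\nabla\epsilon|\rangle$ and $\gamma(z+z')\le\gamma(z)+\gamma(z')$.

Average the first inequality over the sphere $|z|=t$. This gives

$$\sum_kS(k)(1-\operatorname{sinc}t|k|)\le tp .$$

Replacing $t$ by $ht$ and integrating against $u$ proves (9).

For (10), let $g(t)$ be the average of $\gamma(h't\,\Pi\omega)$ over unit vectors $\omega$. Then

$$g(t)=\sum_kS(k)\big(1-\operatorname{sinc}h't|\Pi k|\big),$$

so the left side of (10) is $\int_0^1wg\,dt$. The function $g$ is subadditive and is $O(t)$. Averaging $g(t)\le g(\tau)+g(t-\tau)$ over $0<\tau<t$ gives

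$$g(t)\le\frac2t\int_0^tg .$$

Define $W(t)=-t^{-2}\int_0^t\tau w(\tau)\,d\tau$. By Lemma 1, $w$ changes sign once, from negative to positive, and $W(1)=0$. Hence $W\ge0$. If $w(t)<0$, then $w$ is increasing on $(0,t]$, so $2W(t)\ge-w(t)$. Thus $w+2W=-tW'$ is nonnegative throughout. Exchanging the order of integration, which is allowed because $w$ and $W$ are $O(1/t)$, gives

$$0\le\int_0^1(w+2W)\Big[\frac2t\int_0^tg-g(t)\Big]dt=\int_0^12Wg\,dt-\int_0^1(w+2W)g\,dt=-\int_0^1wg\,dt .$$

This is (10).

Suppose finally that equality holds in (9). By positivity of $u$ and continuity, $\gamma(z)=\langle|z\cdot\nabla\epsilon|\rangle$ for all $|z|\le h$. Then $\gamma(z)=\gamma(\tau z)+\gamma((1-\tau)z)$ for $0<\tau<1$. Consequently, for almost every $\mathbf r$, the relation $\epsilon(\mathbf r)=\epsilon(\mathbf r+z)$ forces $\epsilon(\mathbf r+\tau z)=\epsilon(\mathbf r)$.

It follows that a segment of length at most $h$ joining two density points of one variant consists of density points of that variant. In any ball of diameter $h$, both variants are thus convex. Either one is absent or a single plane separates them. These planar pieces continue to complete planes, which cannot meet, so the walls are parallel and at least $h$ apart.

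The assumption on $S$ says that translation by $h$ along the normal reverses $\epsilon$. The spacing is therefore exactly $h$. $\square$

## 5. Ground states

*Proof of Theorem 2.* The hypothesis forces zero mean, so $p>0$. Sum (7) with $\xi=|k|/p$, and use (9) and $\sum S=1$:

$$\sum_kS(k)\log|k|\le\log p+1-a .$$

Subtracting (7) from (8) gives $1/(I\eta)+\log\eta=2-a-(Q-P)(\eta)+T(\eta)$. Sum this with $\eta=h'|\Pi k|$ and $h'=\sum_kS(k)/(I|\Pi k|)$, and use (10):

$$\log h'+\sum_kS(k)\log|\Pi k|\ge1-a .$$

The two bounds combine to give (5). Equality requires equality in (9) and $R(|k|/p)=0$ on the support of $S$, so Lemma 2 yields a twin array. Conversely, both sides of (5) equal $I/|\Pi n|$ for a twin array. $\square$

The same ingredients give a criterion for the full energy, with austenite allowed.

**Proposition.** *Let $d=2$ or $3$. Suppose that a unit vector $n_*$ has $|\Pi n_*|\ge\frac23$. With $h=h(n_*)$ and $c=\sigma/h$, suppose also that*

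$$B(n)+c\,\ell(n)\ge B(n_*)+c\,\ell(n_*)\quad\text{for all unit vectors }n.\tag{11}$$

*Then $f(n_*)=f_*$, and the bound and equality cases of Theorem 1 hold for the energy (1).*

*Proof.* Put $\xi=h|k|$, $\eta=h|\Pi k|/|\Pi n_*|$ and

$$D(k)=c\,[P(\xi)+Q(\eta)-P(\eta)] .$$

For two-valued patterns, Lemma 2 gives

$$\sum_kD(k)S(k)\le\sigma p .\tag{12}$$

Since $\xi\ge\frac23\eta$, Lemma 1 gives $D\ge0$. The left side of (12) is therefore convex in $\epsilon$. Any pattern is the average of $\operatorname{sgn}(\epsilon-\tau)$ over $-1<\tau<1$, and by the coarea formula $p$ is the average of their wall densities. Hence (12) holds for all patterns.

By (3), $\nu/|\Pi k|=c/(I\eta)$ and $f(n_*)=2c+B(n_*)$. Also $\log(\xi/\eta)=\ell(\hat k)-\ell(n_*)$. Substituting (7) and (8) gives $U+D=f(n_*)+Z$, where

$$Z(k)=\big[B(\hat k)+c\,\ell(\hat k)-B(n_*)-c\,\ell(n_*)\big]+cR(\xi)+cT(\eta)\ge0 .$$

We set $Z=\infty$ when $\Pi k=0$. Combining this with (12),

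$$F\ge\big(f(n_*)-\Delta\big)\langle\epsilon^2\rangle+\sum_kZ(k)S(k).\tag{13}$$

Applied to twin arrays, (13) shows that $f(n_*)=f_*$. For $\Delta<f_*$ it gives $F>0$ unless $\epsilon=0$.

For $\Delta>f_*$ it gives $F\ge f_*-\Delta$. Equality requires $\epsilon=\pm1$, equality in (9), and $R(h|k|)=0$ on the support of $S$. By Lemma 2 the pattern is then a twin array, and its energy shows that it is optimal. Optimal arrays attain the bound by definition. $\square$

## 6. Orientation of the twins

Condition (11) follows from a convexity property of the bulk kernel. Suppose that $B(n)\ge b(\ell(n))$ for a convex function $b\ge0$ on $[0,\infty)$. Let $\ell_*$ be the unique minimizer of $f_0e^{\ell/2}+b(\ell)$. The first term has slope $c=\frac12f_0e^{\ell_*/2}$ there, so $\ell_*$ also minimizes the convex function $b(\ell)+c\ell$. This $c$ agrees with $\sigma/h$ in (3). Thus (11) holds for any $n_*$ with $\ell(n_*)=\ell_*$ and $B(n_*)=b(\ell_*)$.

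*Proof of Theorem 1.* Here $\ell=-\log\cos\theta$. Define $q(\ell)=\sin2(\theta_0-\theta)$ for $0\le\theta\le\theta_0$, and $q=0$ for $\ell\ge\ell_0:=-\log\cos\theta_0$. Let $b=\beta\circ q$.

Then $B=b$ for $0\le\theta\le\theta_0$, and $B\ge0=b$ for $|\theta|\ge\theta_0$. For $-\theta_0\le\theta<0$ we also have $B\ge b$, because

$$\sin2(\theta_0+|\theta|)-\sin2(\theta_0-|\theta|)=2\cos2\theta_0\sin2|\theta|\ge0 .$$

This last inequality is strict when $\theta_0<\pi/4$.

On $0<\theta<\theta_0$,

$$-\frac{dq}{d\ell}=2\cos2\theta_0\cos2\theta\cot\theta+4\sin2\theta_0\cos^2\theta$$

is positive and decreasing. Hence $q$ is convex. Since $\beta$ is increasing and strictly convex on $[0,1]$, $b$ is convex, and strictly so on $[0,\ell_0]$.

Moreover $\ell_*\le\ell_0\le\frac12\log2$, so $|\Pi n_*|\ge1/\sqrt2>\frac23$. The Proposition applies, and the optimal normals are those with $\ell=\ell_*$ and $B=b$.

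If $0<\theta_0<\pi/4$, then $b'(0^+)=-\infty$ and $b'(\ell_0)=0$. This gives $0<\theta_*<\theta_0$, and only the normal $+\theta_*$ has $B=b$.

If $\theta_0=\pi/4$, then $q=\cos2\theta$ and

$$\frac{df}{dq}=\frac{2A(1+\rho)q}{(1+\rho-\rho q^2)^2}-\frac{f_0}8\Big(\frac{1+q}2\Big)^{-5/4}.$$

This increases with $q$ and is negative at $q=0$. At $q=1$ it is positive exactly when $A>A_c$, and its zero is then given by (4). $\square$

Equation (4) describes a continuous rotation of the twins. Just above $A_c$ the angle grows as $(A-A_c)^{1/2}$. For a stiff material, at fixed $\rho$,

$$\theta_*=\frac\pi4-\frac{2^{1/4}(1+\rho)f_0}{16A}+O(A^{-2}).$$

The horizontal twins and the 45° twins discussed in [1] are thus the two limits of one family of ground states. The stress-free angle is never reached, because rotating away from it costs bulk energy at second order and saves surface energy at first order.

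The criterion also solves three-dimensional models. The transformation strain $\operatorname{diag}(1,-1,0)$ in an isotropic medium has the kernel [12]

$$B=A\,[n_z^2+\kappa(n_x^2-n_y^2)^2],$$

where $\kappa>0$ depends on Poisson's ratio. Let $\Pi$ project onto the plane $x=0$, and put $q=1-2n_x^2=2e^{-2\ell}-1$. Then $B=A[n_z^2+\kappa(q-n_z^2)^2]$.

For $q\ge0$, the minimum over $n_z$ is attained at $n_z^2=\max(0,q-1/(2\kappa))$. It equals $A\kappa q^2$ for $q\le1/(2\kappa)$, and $A(q-1/(4\kappa))$ otherwise. Extended by zero to $q<0$, this is a convex nondecreasing function of $q$, and hence a convex function $b$ of $\ell$. Again $\ell_*\le\frac12\log2$. The Proposition applies, so for all parameters and $\Delta>f_*$ the ground states are the optimal twin arrays.

## 7. Finite boxes and diffuse walls

Consider the two-dimensional model with $\Delta>f_*$ in a periodic square of side $L$. If an optimal array fits the box, the arrays that fit are its only ground states. Otherwise, rounding the fundamental wavevector to the reciprocal lattice costs $O(L^{-2})$, since the array energy is smooth and stationary there. By (13), every ground state then obeys

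$$(\Delta-f_*)\langle1-\epsilon^2\rangle+\sum_kZ(k)S(k)=O(L^{-2}).$$

By the strict convexity of $b$, the lower semicontinuous function $Z$ vanishes only on the odd harmonics of optimal arrays. The weight of $S$ in any compact set avoiding those harmonics is therefore $O(L^{-2})$.

For walls of finite thickness $\delta$, let $\epsilon$ be real-valued and replace $\sigma p$ in (1) by

$$G=\sigma\big\langle\delta|\nabla\epsilon|^2+\delta^{-1}\epsilon^2(1-\epsilon^2)^2\big\rangle .$$

Call the resulting energy $F_\delta$. For $\Delta>0$ and $\mu=\sqrt{\delta\Delta/\sigma}\le\frac12$, we claim that in every cell

$$F_\delta\ge\min(0,f_*-\Delta)-6\mu\max(\Delta,f_*).\tag{14}$$

We may assume $F_\delta\le0$. Let $\Psi=(2\epsilon^2-\epsilon^4)\operatorname{sgn}\epsilon$ for $|\epsilon|\le1$, and $\Psi=\operatorname{sgn}\epsilon$ otherwise. The Modica–Mortola inequality [13] gives $\sigma p(\Psi)\le G$, and pointwise $|\Psi-\epsilon|\le|\epsilon(1-\epsilon^2)|$.

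Let $\chi^2=\langle\epsilon^2(1-\epsilon^2)^2\rangle$. Then $\sigma\chi^2/\delta\le G\le\Delta\langle\epsilon^2\rangle\le\Delta(1+\chi)^2$. Hence $\chi\le2\mu\le1$ and $\langle\epsilon^2\rangle\le1+6\mu$.

Apply (12) to $\Psi$ with the smaller, bounded kernel $\tilde D=\min(D,f_*)$. The triangle inequality gives

$$\sum_k\tilde D(k)|\epsilon_k|^2\le G+2f_*\chi+f_*\chi^2\le G+6f_*\mu .$$

Since $\tilde D+U\ge f_*$, we obtain $F_\delta\ge(f_*-\Delta)\langle\epsilon^2\rangle-6f_*\mu$, which implies (14).

Smoothing the walls of an optimal array as in [13], or taking $\epsilon=0$, gives the matching upper bound as $\delta\to0$. The ground state energy density of the Ginzburg–Landau model therefore converges to $\min(0,f_*-\Delta)$, with a lower bound that is uniform in the system size.

## 8. Conclusions

Bulk and surface compatibility together select straight twins of equal width among all periodic patterns, for all moduli and, in two dimensions, every habit orientation. Twinning sets in at $\Delta=f_*$, with the width (3). For the kernel of [1], the angle is given by (4).

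Exact periodicity has been proved here for sharp walls and for the translation-invariant surface kernel in (1). Two problems remain open: (i) exact periodicity at finite wall thickness, and (ii) the treatment of a spatially resolved habit plane, near which twins can branch [4].
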